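\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\NE}{\mathbf{NE}}
\newcommand{\NW}{\mathbf{NW}}
\newcommand{\SE}{\mathbf{SE}}
\newcommand{\SW}{\mathbf{SW}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\sign}{sign}

\title{Sturm 3-ball global attractors:\\
Thom-Smale complexes from formal zero numbers}
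\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiedler and Rocha have determined the cell complexes formed by the unstable manifolds in a 3-ball global attractor of
$$u_t=u_{xx}+f(x,u,u_x)\,,$$
for Neumann conditions on $0<x<1$ and hyperbolic equilibria. They are the 3-cell templates: bipolar complexes with two meridians, along which certain faces of opposite hemispheres overlap. We give a short proof of both directions of this theorem, of its signed refinement, and of the uniqueness of the realizing Sturm permutation.

Our construction follows the route
$$\text{3-cell template}\ \Longrightarrow\ \text{zero numbers}\ \Longrightarrow\ \text{Sturm attractor}\,.$$
Any two cells of a template are comparable in exactly one of three partial orders $\prec_0,\prec_1,\prec_2$. The subscript of that order serves as their zero number. The meander property follows because this number is symmetric in the two cells. Elementary blocking of heteroclinic orbits then identifies all cell boundaries.
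\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

Consider the scalar parabolic equation
\begin{equation}\label{pde}
u_t=u_{xx}+f(x,u,u_x)
\end{equation}
for $0<x<1$, with $u_x=0$ at both ends. Let $f\in C^2$ be dissipative, so that the semiflow on a Sobolev space $X\subseteq C^1([0,1])$ has a compact global attractor. This is the \emph{Sturm global attractor} $\cA_f$. We assume throughout that all equilibria are hyperbolic. They form a finite set $\cE_f$, say of $n$ elements. The \emph{Morse index} $i(v)$ of $v\in\cE_f$ is the dimension of its unstable manifold $W^u(v)$. The semiflow is gradient-like, and any nonstationary orbit in $\cA_f$ leads from one equilibrium $v$ to another one, $w$. We then write $v\leadsto w$.

The \emph{zero number} $z(\varphi)$ is the number of sign changes of a profile $\varphi$. The difference of two distinct equilibria has only simple zeros, none of them at the boundary. The values at $x=\iota\in\{0,1\}$ therefore define two total \emph{boundary orders} $<_\iota$ on $\cE_f$, and
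\begin{equation}\label{parity}
z(w-v)\ \text{is even}\quad\Longleftrightarrow\quad <_0\ \text{and}\ <_1\ \text{agree on}\ \{v,w\}\,.
\end{equation}
Let $h_\iota\colon\{1,\dots,n\}\to\cE_f$ enumerate the equilibria in the order $<_\iota$. The \emph{Sturm permutation} of Fusco and Rocha \cite{FuRo91} is $\sigma_f:=h_0^{-1}\circ h_1$.

A finite cell complex $\cC=\bigcup_{v\in\cE}c_v$ is \emph{regular} if its characteristic maps are homeomorphisms of closed balls, and each boundary sphere $\partial c_v$ is a subcomplex. The label $v$ is regarded as an interior point of $c_v$. We usually identify a cell with its label, and a union of cells with its set of labels. Cells of dimension $0,1,2$ are called vertices, edges, and faces.

The unstable manifolds decompose $\cA_f$ into a regular complex, the \emph{Thom-Smale complex} $\cC_f$; see \cite{FiRo14,FiRo15}. The boundary of each cell splits further into the \emph{signed hemispheres}
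\begin{equation}\label{signed}
\cE^j_\pm(v):=\{w\in\cE_f\mid v\leadsto w,\ z(w-v)=j,\ \pm(w-v)(0)>0\}\,,
\end{equation}
where $0\le j<i(v)$. A \emph{Sturm 3-ball} is an attractor $\cA_f=\clos W^u(\cO)$ with $i(\cO)=3$. The following notion of Fiedler and Rocha \cite{FiRo18a,FiRo18b} describes such attractors without reference to dynamics. We write $\bL$ and $\bR$ for the meridians which they call $\mathbf{EW}$ and $\mathbf{WE}$.

\begin{defi}\label{template}
A \emph{3-cell template} is a finite regular cell complex $\cC$ with the following structure.
\begin{itemize}
\item[(i)] $\cC$ is the closure of one 3-cell $\cO$.
\item[(ii)] The edges are oriented \emph{bipolarly}: there is no directed cycle, only one vertex $\bN$ lacks incoming edges, and only one vertex $\bS$ lacks outgoing edges. Two directed paths from the pole $\bN$ to the pole $\bS$ are distinguished. Their interiors, the \emph{meridians} $\bL$ and $\bR$, are disjoint. The two paths cut the boundary sphere into open \emph{hemispheres} $\bW$ and $\bE$.
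\item[(iii)] No edge in $\bW$ starts on a meridian, and no edge in $\bE$ ends on a meridian.
\item[(iv)] Let $\NW,\NE$ be the faces in $\bW$ adjacent to the first edges of $\bL,\bR$, respectively. Let $\SE,\SW$ be the faces in $\bE$ adjacent to their last edges. Then $\NW$ and $\SE$ share an edge of $\bL$, and $\NE$ and $\SW$ share an edge of $\bR$.
\end{itemize}
\end{defi}

Our aim is a short proof of the main result of \cite{FiRo18b}.

\begin{thm}[Fiedler and Rocha]\label{main}
A finite cell complex $\cC$ is the Thom-Smale complex of a Sturm 3-ball if, and only if, it is a 3-cell template. Here $\cC$ is identified with $\cC_f$ by a homeomorphism $\Phi\colon\cC\to\cA_f$ such that $\Phi(c_v)=W^u(\Phi(v))$ for all $v\in\cE$.
\end{thm}

A template has \emph{formal hemispheres} $S^j_\pm(v)$, for $0\le j<\dim c_v$, which imitate \eqref{signed}. For $v=\cO$ they are
\begin{equation}\label{table}
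(S^0_-,S^0_+)=(\bN,\bS)\,,\qquad (S^1_-,S^1_+)=(\bL,\bR)\,,\qquad (S^2_-,S^2_+)=(\bW,\bE)\,.
\end{equation}
For an edge $v$, the sets $S^0_\mp(v)$ consist of its \emph{tail} $v^-$ and its \emph{head} $v^+$. Draw each hemisphere as a disk with $\bL$ on the left and $\bR$ on the right. By lemma~\ref{sweep} below, any face $v$ is bounded by two directed paths from a tail $v^-$ to a head $v^+$. Again $S^0_\pm(v):=\{v^\pm\}$. The interiors of the left and right path are the \emph{sides} $S^1_-(v)$ and $S^1_+(v)$, respectively. We also put $\cO^-:=\bN$, $\cO^+:=\bS$, and $v^\pm:=v$ for vertices.

The same proof yields the signed realization and the uniqueness of the Sturm permutation from \cite[theorems 2.6 and 2.7]{FiRo18b}.

\begin{thm}[Fiedler and Rocha]\label{refined}
The following refinements hold.
\begin{itemize}
\item[(i)] The Thom-Smale complex of any Sturm 3-ball is a 3-cell template whose formal hemispheres are the signed hemispheres \eqref{signed}.
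\item[(ii)] For any 3-cell template, $f$ and $\Phi$ can be chosen such that $\Phi(S^j_\pm(v))=\cE^j_\pm(\Phi(v))$ for all $v$ and $j$.
\item[(iii)] All realizations as in (ii) of a given template have the same Sturm permutation.
\end{itemize}
\end{thm}

We do not revisit the supplement in \cite[theorem 2.7]{FiRo18b} which adapts homeomorphisms to the fast unstable manifolds inside the cells. It is not part of theorem~\ref{main}.

The original proof extends over \cite{FiRo18a,FiRo18b} and builds on the characterization of planar Sturm attractors \cite{FiRo08,FiRo09}. It passes from 3-cell templates to a class of 3-meander templates. Nose retractions reduce these to planar attractors, and Wolfrum's criterion \cite{Wo02} supplies heteroclinic orbits. The later papers \cite{FiRo22,RoFi21} recover the boundary orders from the signed hemispheres in any dimension, but refer back to this proof for the characterization of 3-balls. We use none of these results. We need only four general facts about \eqref{pde}, listed in section~\ref{sec2}, and elementary plane topology.

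The idea is to write down all zero numbers before there is an equation. The hemispheres of dimension $j$ generate a partial order $\prec_j$ on the cells of a template. The overlap condition (iv) ensures that two cells are comparable for exactly one $j$, which is their formal zero number. We check that these numbers obey the known recursion for true zero numbers. This one verification gives both the meander property and the identity $\cC_f=\cC$.

Several ingredients have predecessors. Blocking by zero numbers is due to Brunovsk\'y and Fiedler \cite{BrFi89}, and relations between equilibria indexed by zero numbers to Wolfrum \cite{Wo02}. The statements in section~\ref{sec3} essentially appear in \cite{FiRo18a}; we derive them here without fast unstable manifolds. The planar lemmas of section~\ref{sec4} are classical, and we include their short proofs. For lemma~\ref{sweep} see \cite{FOR95,Po90}. The two total orders of lemma~\ref{planar} are those of Tamassia and Preparata \cite{TaPr90}; see also \cite{BBF08}. They are the Hamiltonian paths of \cite{FiRo09}, and our orders on the 3-ball are the SZS-pair of \cite{FiRo18a}. What we add is the meander criterion of lemma~\ref{criterion}, the role of the overlap condition in proposition~\ref{orders}, and their use in sections~\ref{sec5} and~\ref{sec6}. A different algebraic meander criterion is given in \cite{Lo22}.

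Section~\ref{sec3} proves that Sturm 3-balls are templates. Sections~\ref{sec4} and~\ref{sec5} are purely combinatorial and construct the formal zero numbers. Section~\ref{sec6} completes the proofs of both theorems.

\section{Zero numbers and meanders}\label{sec2}

We first state the facts which we take from the literature. They hold for Sturm attractors of any dimension. We then show that the recursion for zero numbers already contains the meander property.

\textbf{Cells} \cite{He85,FiRo14,FiRo15}. The complex $\cC_f$ is regular, and
\begin{equation}\label{cells}
\partial W^u(v)=\bigcup_{v\leadsto w}W^u(w)\,.
\end{equation}
In particular, the relation $\leadsto$ is transitive.

\textbf{Dropping} \cite{An88,BrFi86,FiRo96}. Let $v\leadsto w$. Then
\begin{equation}\label{bounds}
i(w)\le z(w-v)<i(v)\,.
\end{equation}
Moreover, any third equilibrium $u$ satisfies
\begin{equation}\label{drop}
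z(w-u)\le z(v-u)\,,\quad\text{strictly if $u$ lies between $v$ and $w$ in $<_0$}\,.
\end{equation}
Indeed the zero number of a difference of solutions never increases with time, and it drops at any multiple zero. Under Neumann conditions, a zero at $x=0$ is multiple.

\textbf{Recursions} \cite{FuRo91,Ro91,FiRo96}; for this form see \cite[section 2]{FiRo23}. Put $\sigma=\sigma_f$ and $v_k:=h_0(k)$. For $k\ne l$ abbreviate
$$i_k:=i(v_k)\,,\qquad z_{kl}:=z(v_k-v_l)\,,\qquad s_{kl}:=\sign\big(\sigma^{-1}(k)-\sigma^{-1}(l)\big)\,.$$
Then
\begin{align}
i_1=i_n&=0\,, & i_{k+1}-i_k&=(-1)^{k+1}s_{k+1,k}\,,\label{M}\\
z_{1l}&=0\,, & z_{k+1,l}-z_{kl}&=\tfrac12(-1)^{k+1}(s_{k+1,l}-s_{kl})\quad\text{for } l\ne k,k+1\,.\label{Z}
\end{align}
For neighbors we have
\begin{equation}\label{neighbors}
z_{k,k+1}=\min\{i_k,i_{k+1}\}\,.
\end{equation}

\textbf{Realization} \cite[theorem 1.2]{FiRo99}. Let $n$ be odd and let $\sigma\in S_n$ fix $1$ and $n$. Join the points $\sigma^{-1}(k)$ and $\sigma^{-1}(k+1)$ of the real axis by a semicircle, above the axis for odd $k$ and below for even $k$. Call $\sigma$ a \emph{meander} if no two of these arcs cross. If $\sigma$ is a meander and the numbers $i_k$ defined by \eqref{M} are nonnegative, then $\sigma=\sigma_f$ for some dissipative $f$ with hyperbolic equilibria.

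The recursion \eqref{Z} has a convenient form without signs. Write $z(u,w)$ for the zero number of a pair. The quantity $\frac12(s_{k+1,l}-s_{kl})$ equals $s_{k+1,k}$ if $v_l$ lies between $v_k$ and $v_{k+1}$ in $<_1$, and vanishes otherwise. Given \eqref{M}, the recursion in \eqref{Z} is therefore equivalent to
\begin{equation}\label{R}
z(a,w)-z(b,w)=\begin{cases}1&\text{if $w$ lies between $a$ and $b$ in $<_1$}\,,\\ 0&\text{otherwise}\,,\end{cases}
\end{equation}
for all $<_0$-neighbors $a,b$ with $i(a)=i(b)+1$, and all $w\ne a,b$.

\begin{lem}\label{criterion}
Let $\cE$ be a finite set with total orders $<_0,<_1$ which have the same first and the same last element. Define $h_\iota$, $\sigma$, and $s_{kl}$ as above. Suppose that nonnegative integers $i(v)$ and $z(u,w)=z(w,u)$, for $u\neq w$, satisfy \eqref{M} and \eqref{Z}.

Then $\cE$ can be identified with the equilibrium set of a Sturm attractor, such that $<_\iota$ are the boundary orders, $i$ is the Morse index, and $z(u,w)=z(u-w)$.
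\end{lem}

\begin{proof}
Consider two arcs on the same side of the axis, numbered $k\ne l$ with $k\equiv l\pmod 2$. For any matrix $y$ put
$$\Delta y:=y_{k+1,l+1}-y_{k+1,l}-y_{k,l+1}+y_{kl}\,.$$
Since $z$ is symmetric and $s$ is antisymmetric, we may apply \eqref{Z} to either index. This gives
$$\tfrac12(-1)^{k+1}\Delta s=\Delta z=-\tfrac12(-1)^{l+1}\Delta s\,,$$
and hence $\Delta s=0$. If the arcs crossed, exactly one endpoint of arc $l$ would lie between the endpoints of arc $k$, and $\Delta s$ would be $\pm2$. Thus $\sigma$ is a meander.

By \eqref{M}, $n$ is odd. The realization theorem provides $f$ with $\sigma_f=\sigma$. Identify $\cE$ with $\cE_f$ along $<_0$; this also matches the orders $<_1$. Finally \eqref{M} and \eqref{Z} determine all $i_k$, and all $z_{kl}$ with $k<l$, from $\sigma$. The given numbers therefore agree with those of $f$.
\end{proof}

\section{3-cell templates from Sturm 3-balls}\label{sec3}

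This section proves the ``only if'' part of theorem~\ref{main}. Two lemmas extract the shape of the signed hemispheres from dropping. The conditions of definition~\ref{template} then follow from the position of the equilibria relative to $\cO$. We write $u<w$ for the pointwise order of equilibria, which means $u<_0w$ and $z(w-u)=0$.

\begin{lem}\label{basic}
Let $v$ be an unstable equilibrium and $\delta=\pm$.
\begin{itemize}
\item[(i)] If $w\in\cE^j_\delta(v)$ and $w\leadsto w'$, then $w'\in\cE^j_\delta(v)$, or else $w'\in\cE^k_\pm(v)$ for some $k<j$.
\item[(ii)] Distinct $w,w'\in\cE^j_\delta(v)$ satisfy $z(w-w')<j$. In particular $\cE^0_\delta(v)$ has at most one element.
\item[(iii)] If $v\leadsto w$, then $v<u$ implies $w\le u$, and $u<v$ implies $u\le w$.
\end{itemize}
\end{lem}

\begin{proof}
Each claim is an instance of \eqref{drop}. For (i), use $w\leadsto w'$ with third equilibrium $v$. For (ii), let $w'$ be the one closer to $v$ at $x=0$, and use $v\leadsto w$ with third equilibrium $w'$. For (iii), note that $z(v-u)=0$ cannot drop.
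\end{proof}

By \eqref{bounds} and lemma~\ref{basic}(ii), the two endpoints of an edge $e$ satisfy $e^-<e<e^+$. We orient $e$ from $e^-$ to $e^+$. By lemma~\ref{basic}(iii), no equilibrium lies pointwise between $e$ and either endpoint.

For $i(v)\ge2$, let $\Gamma(v)$ be the union of the four sets $\cE^0_\pm(v)$ and $\cE^1_\pm(v)$. By \eqref{bounds} and lemma~\ref{basic}(i), this is a subcomplex of the 1-skeleton.

\begin{lem}\label{circle}
Suppose $\Gamma(v)$ contains a circle. Then each $\cE^0_\pm(v)$ is a single vertex $v^\pm$, and $\cE^1_\pm(v)$ are the interiors of two directed paths from $v^-$ to $v^+$.
\end{lem}

\begin{proof}
By lemma~\ref{basic}, each set $K_\delta:=\cE^0_-(v)\cup\cE^1_\delta(v)\cup\cE^0_+(v)$ is a subgraph, and is totally ordered by $<$. The elements of $\cE^0_\mp(v)$, if present, are its minimum and maximum. Each edge is adjacent to its two endpoints in this order. The components of $K_\delta$ are therefore directed paths or points, and they are intervals of the order.

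Hence a circle must use edges of both $K_-$ and $K_+$. These graphs meet only in $\cE^0_\pm(v)$. So both vertices $v^\pm$ exist, and they are joined within each $K_\delta$. The component which contains both extremes is all of $K_\delta$.
\end{proof}

The lemma applies to any face $v$, because $\Gamma(v)=\partial W^u(v)$ is a circle.

\begin{proof}[Proof of theorem~\ref{main}, ``only if'']
Let $\cA_f=\clos W^u(\cO)$ be a Sturm 3-ball. Condition (i) of definition~\ref{template} holds, and $\cO\leadsto w$ for all $w\ne\cO$. Put $\bN:=h_0(1)$ and $\bS:=h_0(n)$.

\emph{Condition (ii).} Directed paths increase pointwise, so there is no directed cycle. Let $p\ne\bS$ be a vertex and let $e$ be its $<_0$-successor. By \eqref{M} and \eqref{neighbors}, $e$ is an edge with $p<e$. Hence $p\le e^-<e$, which forces $p=e^-$. In the same way any vertex other than $\bN$ is the head of an edge. The orientation is thus bipolar.

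Put $\bL:=\cE^1_-(\cO)$, $\bR:=\cE^1_+(\cO)$, $\bW:=\cE^2_-(\cO)$, and $\bE:=\cE^2_+(\cO)$. By lemma~\ref{basic}(i), the disjoint sets $\bW,\bE$ are open in the boundary sphere. They are nonempty, because the two $<_0$-neighbors of $\cO$ have Morse index 2 and lie in $\bW$ and $\bE$, by \eqref{bounds}. So the graph $\Gamma(\cO)$ separates the sphere and must contain a circle. By lemma~\ref{circle}, $\bL$ and $\bR$ are the interiors of directed paths from $\cO^-$ to $\cO^+$. Lemma~\ref{basic}(iii) gives $\cO^-=\bN$ and $\cO^+=\bS$. The two complementary components of this circle must be $\bW$ and $\bE$.

\emph{Condition (iii).} By \eqref{parity}, the equilibria are arranged as follows:
\begin{equation}\label{blocks}
\begin{aligned}
\{\bN\}\cup\bL\cup\bW\ &<_0\ \cO\ <_0\ \bE\cup\bR\cup\{\bS\}\,,\\
\{\bN\}\cup\bR\cup\bW\ &<_1\ \cO\ <_1\ \bE\cup\bL\cup\{\bS\}\,.
\end{aligned}
\end{equation}
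An edge $e\in\bW$ precedes $\cO$ in both orders, and so does $e^-<e$. Hence $e^-$ is not on a meridian. Heads of edges in $\bE$ are treated alike.

\emph{Condition (iv).} Let $F$ be the $<_0$-predecessor of $\cO$, and let $G$ be its $<_1$-successor. Both are faces, by \eqref{M} and its counterpart under $x\mapsto1-x$. Hence $F\in\bW$ and $G\in\bE$.

Any $w\in\cE^1_+(F)$ satisfies $w>_0F$ and $w<_1F<_1\cO$. By the choice of $F$, even $w>_0\cO$. So $w\in\bR$, by \eqref{blocks}. Since $F^-<_0\cO$, the path $\cE^1_+(F)$ along $\bR$ starts at $\bN$. Therefore $F=\NE$. Similarly, any $w\in\cE^1_+(G)$ satisfies $w>_0G>_0\cO$ and $w<_1G$, hence $w<_1\cO$ and $w\in\bR$. Since $G^+>_1\cO$, this path ends at $\bS$. Therefore $G=\SW$.

If these two pieces of $\bR$ had no edge in common, then $F<F^+\le G^-<G$, and $z(F-G)=0$. But $F<_1\cO<_1G$, so \eqref{R} gives $z(F-G)=z(\cO-G)=2$. This proves the overlap on $\bR$. The substitution $u\mapsto-u$ gives the overlap on $\bL$.
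\end{proof}

\section{Planar hemispheres}\label{sec4}

In this section and the next, $\cC$ is an abstract 3-cell template and $i(v):=\dim c_v$. We build each closed hemisphere face by face, and order its cells as we go along.

A \emph{lens} is a closed disk in $\clos\bW$ or $\clos\bE$ which is bounded by a left and a right directed path with common endpoints. The closed hemispheres themselves are lenses.

\begin{lem}\label{sweep}
Any lens can be built from its left boundary path by attaching its faces one at a time, as follows. Each face is bounded by two directed paths with common endpoints. The left one is a piece of the current right boundary path. The right one is new, except for its endpoints, and replaces that piece.
\end{lem}

\begin{proof}
We use induction on the number of faces. A lens without interior edges is a single closed face. Otherwise, extend an interior edge to a directed path, forwards and backwards, until it first meets the boundary. This is possible because interior vertices are not poles and there is no directed cycle. We obtain a directed chord with distinct ends.

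Prolong the chord along the boundary to a directed path $P$ between the two endpoints of the lens. The path $P$ is simple, again by acyclicity. The chord cuts the lens into two smaller lenses. One lies between the left boundary and $P$, and the other lies between $P$ and the right boundary. Build them in this order.
\end{proof}

The formal hemispheres $S^j_\pm(v)$ of the introduction are now defined. For $j=0,1,2$ we introduce arrows
\begin{equation}\label{arrows}
u\to_jw\quad:\Longleftrightarrow\quad w\in S^j_+(u)\ \text{ or }\ u\in S^j_-(w)\,.
\end{equation}
Let $\prec_j$ be the transitive closure of $\to_j$, and let $\preceq_j$ allow equality. Cells in $S^j_\pm(\cdot)$ have dimension at most $j$. The first arrow of a chain therefore shows that
\begin{equation}\label{first}
v\prec_jw\,,\ \ j<i(v)\quad\Longrightarrow\quad u\preceq_jw\ \text{ for some }u\in S^j_+(v)\,.
\end{equation}
In particular $v\prec_0w$ implies $v^+\preceq_0w$, for any cell $v$. Likewise $w\prec_0v$ implies $w\preceq_0v^-$.

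We call a pair of total orders $<_0,<_1$ \emph{compatible} if
\begin{equation}\label{compatible}
u\to_jw\quad\Longrightarrow\quad u<_0w\ \text{ and }\ \begin{cases}u<_1w&\text{for even }j\,,\\ u>_1w&\text{for odd }j\,.\end{cases}
\end{equation}
The same implication then holds for $u\prec_jw$. On a subcomplex, these notions refer to the arrows among its own cells.

\begin{lem}\label{planar}
Each closed hemisphere carries a compatible pair of total orders in which the dimensions of $<_0$-neighbors differ by one. Any two of its cells are comparable under $\prec_0$ or $\prec_1$.
\end{lem}

\begin{proof}
We follow the construction of lemma~\ref{sweep}. On the initial path $\clos\bL$, both orders are the order of the path. Now attach a face $F$ with left side $\lambda$ and right side $\rho$. Each side is a directed sequence of edges and vertices which begins and ends with an edge. Insert the sequence $F\rho$ into $<_0$ immediately before $F^+$. Insert $\rho F$ into $<_1$ immediately after $F^-$. Then
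\begin{align*}
F^-<_0\lambda<_0F<_0\rho<_0F^+\,,\\
F^-<_1\rho<_1F<_1\lambda<_1F^+\,,
\end{align*}
so all new arrows satisfy \eqref{compatible}. The former $<_0$-predecessor of $F^+$ was an edge, by induction. Hence the dimensions of neighbors still differ by one.

The new cells are comparable with each other. Let $u$ be an old cell. No old arrow $\to_1$ starts on the current right boundary, which contains $\lambda$. By induction there are therefore two cases.

If $u\preceq_1w$ for some $w\in\lambda$, then $u\prec_1F\prec_1\rho$. Otherwise $u\notin\lambda$ is $\prec_0$-comparable with every cell of $\lambda$. By \eqref{first}, it cannot lie strictly between an edge and one of the endpoints of that edge. So $u$ precedes the first edge of $\lambda$ or follows the last one. This means $u\preceq_0F^-$ or $F^+\preceq_0u$. In either case $u$ is comparable with all new cells.
\end{proof}

\section{Formal zero numbers}\label{sec5}

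We now glue the orders of the two hemispheres. Proposition~\ref{orders} defines formal zero numbers, and proposition~\ref{recursions} verifies the hypotheses of lemma~\ref{criterion} for them.

Two symmetries of definition~\ref{template} reduce the number of cases. \emph{Reflection} interchanges $\bL$ with $\bR$. It reverses the arrows $\to_1$, and interchanges the two orders of a compatible pair. \emph{Reversal} reverses all edges and interchanges $\bN,\bL,\bW$ with $\bS,\bR,\bE$. It reverses all arrows and both orders. Note that there is at most one compatible pair on any complex in which all cells are pairwise comparable.

\begin{prop}\label{orders}
Any two distinct cells $u,w$ of a 3-cell template are comparable under $\prec_j$ for exactly one $j=:z(u,w)$. There is a unique compatible pair of total orders. It satisfies \eqref{blocks}, the dimensions of $<_0$-neighbors differ by one, and the $<_0$-neighbors of $\cO$ are $\NE$ and $\SE$.
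\end{prop}

\begin{proof}
\emph{Gluing.} Within $\clos\bW$, no arrow leaves $\bR\cup\{\bS\}$. Indeed, no cell of $\bR$ is on the left side of a face. By condition (iii), no edge of $\bW$, and hence no face of $\bW$, has its tail on $\bR$. By lemma~\ref{planar}, $\bR\cup\{\bS\}$ is therefore a final segment of $<_0$ in $\clos\bW$. By the symmetries, $\bL\cup\{\bS\}$ is a final segment of $<_1$ there. Likewise $\{\bN\}\cup\bL$ and $\{\bN\}\cup\bR$ are initial segments of $<_0$ and $<_1$, respectively, in $\clos\bE$.

We define total orders on all cells by \eqref{blocks}. The blocks before $\cO$ are ordered as in $\clos\bW$, and the blocks after $\cO$ as in $\clos\bE$. Both hemispheres order each meridian along its direction. The new orders therefore restrict to the old ones on either closed hemisphere. The arrows which involve $\cO$ satisfy \eqref{compatible} by \eqref{table}. So the pair is compatible.

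Cells in a common closed hemisphere are comparable by lemma~\ref{planar}. The cell $\cO$ is comparable with all others by \eqref{table}. All remaining pairs are covered by
\begin{equation}\label{two}
u\prec_2w\quad\Longleftrightarrow\quad u\in\bW\cup\{\cO\}\,,\quad w\in\bE\cup\{\cO\}\,,\quad u\ne w\,.
\end{equation}
In particular the compatible pair is unique, and $<_0$-neighbors are joined by a single arrow.

The $<_0$-predecessor of $\cO$ is the cell which, in $\clos\bW$, immediately precedes the first edge of $\bR$. The only arrows to that edge in $\clos\bW$ come from $\bN$ and $\NE$. Since $\bN<_0\NE$, the predecessor is $\NE$. By reversal, the successor of $\cO$ is $\SE$. Lemma~\ref{planar} covers the dimensions of all other neighbors.

\emph{Uniqueness of $j$.} Compatibility determines the direction of any relation $\prec_j$ between two given cells, and the parity of $j$. It only remains to exclude $u\prec_0w$ for the pairs \eqref{two}. If one of the cells is $\cO$, this follows from $\cO^-=\bN$ and $\cO^+=\bS$. For $u\in\bW$ and $w\in\bE$ we use the overlap condition (iv).

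Let $e$ be an edge of $\bR$ shared by $\NE$ and $\SW$. By condition (iii), the right side of $\NE$ cannot leave $\bR$. It therefore contains the whole piece of $\bR$ up to and including $e$. At any vertex of $\bR$ before $e$, the face $\NE$ thus fills the entire angle in $\bW$. Such a vertex is not the head of $\NE$, and is not adjacent to any other cell of $\bW$. By the symmetries we conclude, for either meridian and a shared edge on it:
\begin{equation}\label{overlap}
\begin{aligned}
&\text{cells of $\bW$ can have heads on the meridian only after the shared edge;}\\
&\text{cells of $\bE$ can have tails on the meridian only before the shared edge.}
\end{aligned}
\end{equation}
Now suppose there is a chain of arrows $\to_0$ from $\bW$ to $\bE$, and take a shortest one. Its intermediate cells are neither in $\bW$ nor in $\bE$. They are not poles, since no arrow ends at $\bN$ or starts at $\bS$, and hence they also differ from $\cO$. There is at least one intermediate cell, because $\bW$ and $\bE$ are disjoint open sets. So the chain enters a meridian at the head of a cell of $\bW$, follows its direction, and leaves it at the tail of a cell of $\bE$. This contradicts \eqref{overlap}.
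\end{proof}

\begin{prop}\label{recursions}
The cell dimensions $i$ and the formal zero numbers $z$ satisfy \eqref{M} and \eqref{Z} with respect to the compatible orders.
\end{prop}

\begin{proof}
Bipolarity gives $\bN\preceq_0v\preceq_0\bS$ for all cells $v$. This settles the values $i_1=i_n=0$ and $z_{1l}=0$.

Consecutive cells are joined by an arrow $v_k\to_jv_{k+1}$, and their dimensions differ by one. By \eqref{arrows}, $j$ is the smaller dimension. By compatibility, $s_{k+1,k}=(-1)^j$. Since $i_k\equiv k+1\pmod2$, this sign is $(-1)^{k+1}$ if the dimension increases, and $(-1)^k$ if it decreases. This proves \eqref{M}.

It remains to prove \eqref{R}. Let $a,b$ be $<_0$-neighbors with $i(a)=i(b)+1$, so that $b$ lies in the boundary of $a$. Let $w\ne a,b$. By reversal we may assume $a,b<_0w$. Then
$$a\prec_\alpha w\,,\qquad b\prec_\beta w\,,\qquad\text{where }\alpha:=z(a,w)\,,\ \ \beta:=z(b,w)\,.$$
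By compatibility, $\alpha-\beta$ is odd if and only if $w$ lies between $a$ and $b$ in $<_1$. So we only have to show $0\le\alpha-\beta\le1$.

If $\alpha=0$, then $b\preceq_0a^+\preceq_0w$, and hence $\beta=0$. If $\beta=2$, then $b\in\bW$ by \eqref{two}. Since $\bW$ is open in the sphere, this implies $a\in\bW\cup\{\cO\}$ and hence $\alpha=2$. Together, these two observations give $\beta\le\alpha$.

Finally suppose $\alpha=2$ and $\beta=0$. Then $a\in\bW\cup\{\cO\}$ and $b\notin\bW$, by \eqref{two}. We claim $a^+=b^+$.
\begin{itemize}
\item If $a=\cO$, then $b=\SE$, and both heads are $\bS$.
\item If $a\in\bW$ is a face, then $b$ is an edge of $\bL$, by \eqref{blocks}. It lies on the left side of $a$. Its head is $a^+$, for otherwise $b<_0b^+<_0a$.
\item If $a\in\bW$ is an edge, then $b\in\{\bN\}\cup\bL$, by \eqref{blocks}. The face $F$ to the left of $a$ satisfies $\bN<_0F<_0a$, so $b\ne\bN$. Condition (iii) now gives $b=a^+$.
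\end{itemize}
But then $a\prec_0a^+=b^+\preceq_0w$, which contradicts $\alpha=2$.
\end{proof}

For a small example, let $\bL$ be one edge $\ell$, let $\bR$ be the path $r_1\,p\,r_2$, and let $\bW$ be one face $F$. Let $\bE$ consist of an edge $e$ from $p$ to $\bS$ and the two faces $\SE,\SW$ which it separates. The construction gives
\begin{align*}
<_0&:\quad \bN\ \ \ell\ \ F\ \ \cO\ \ \SE\ \ r_1\ \ p\ \ e\ \ \SW\ \ r_2\ \ \bS\,,\\
<_1&:\quad \bN\ \ r_1\ \ p\ \ r_2\ \ F\ \ \cO\ \ \SW\ \ e\ \ \SE\ \ \ell\ \ \bS\,.
\end{align*}
The values of $\sigma$ are $1,6,7,10,3,4,9,8,5,2,11$.

\section{Sturm 3-balls from 3-cell templates}\label{sec6}

We now realize a given template by lemma~\ref{criterion}. Dropping shows that the attractor has no heteroclinic orbits except the prescribed ones. Since cell boundaries are spheres, none of the prescribed ones can be missing. The remaining parts of theorem~\ref{refined} conclude the section.

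\begin{proof}[Proof of theorem~\ref{main}, ``if'', and of theorem~\ref{refined}(ii)]
Let $\cC$ be a 3-cell template. By propositions~\ref{orders} and~\ref{recursions}, lemma~\ref{criterion} applies. We obtain a Sturm attractor $\cA_f$ whose equilibria are the cells of $\cC$. Its Morse indices are the cell dimensions, its boundary orders are the compatible orders, and its zero numbers are the formal ones. We claim
\begin{equation}\label{inclusion}
\cE^j_\pm(v)\subseteq S^j_\pm(v)\qquad\text{for }0\le j<i(v)\,.
\end{equation}
Let $w\in\cE^j_+(v)$. Then $v\leadsto w$ and $v\prec_jw$. By \eqref{first}, some $u\in S^j_+(v)$ satisfies $v\prec_ju\preceq_jw$. If $u\ne w$, then $v<_0u<_0w$ and $z(v-u)=z(w-u)=j$. This contradicts \eqref{drop}. Hence $w=u\in S^j_+(v)$. The other sign is analogous, and \eqref{inclusion} follows.

We construct $\Phi$ by induction over the skeleta, starting with the identification of the vertices. Suppose $\Phi$ is a homeomorphism of the $(m-1)$-skeleta which maps each $c_w$ onto $W^u(w)$. Let $i(v)=m$. By \eqref{cells}, \eqref{bounds}, and \eqref{inclusion},
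$$\partial W^u(v)\subseteq\Phi(\partial c_v)\,.$$
Both sides are $(m-1)$-spheres. A sphere is not homeomorphic to a proper subset of itself, so equality holds. Choose characteristic maps of the two closed cells which are centered at $v$, and extend $\Phi$ radially.

This defines $\Phi\colon\cC\to\cA_f$, and shows $\cA_f=\clos W^u(\cO)$. The two families in \eqref{inclusion} now partition the same cell boundary. Hence all inclusions \eqref{inclusion} are equalities.
\end{proof}

\begin{proof}[Proof of theorem~\ref{refined}(i) and (iii)]
For (i), equip a Sturm 3-ball with the template structure of section~\ref{sec3}. The formal and the signed hemispheres agree for edges and for $\cO$, by construction. By lemma~\ref{circle}, a face $F$ has the correct tail and head, and its two sides are $\cE^1_\pm(F)$. We show that the left side is $\cE^1_-(F)$, by induction in the order of lemma~\ref{sweep}. Take an edge $e$ on the left side of $F$. Then $z(e-F)=1$, and we need $e<_0F$.

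Suppose first that $e\in\bL$. By \eqref{blocks} we have $e<_0F$ if $F\in\bE$, and $e>_1F$ if $F\in\bW$. By \eqref{parity}, the latter also means $e<_0F$.

Otherwise $e$ is on the right side of an earlier face $F'$ in the same hemisphere. By induction, $F'<_0e$. If also $F<_0e$, then one of the two faces lies between the other face and $e$, in $<_0$. Hence \eqref{drop} gives $z(F-F')>1$. This contradicts lemma~\ref{basic}(ii) for $v=\cO$ and $j=2$, and proves (i).

For (iii), consider any signed realization of a template. By \eqref{parity} and \eqref{signed}, its boundary orders are a compatible pair. By proposition~\ref{orders} there is only one such pair. The template therefore determines $h_0$, $h_1$, and $\sigma_f=h_0^{-1}\circ h_1$.
\end{proof}

\end{document}
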